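# Turbulence with Pressure: Anomalous Exponents of a Passive Vector Field in the Two-Loop Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a divergence-free vector field with a general stretching term and pressure, advected by a compressible Gaussian velocity with spectrum $k^{1-2\varepsilon}$ and correlation time $k^{-2+\eta}$. Antonov, Hnatich, Honkonen and Jurčišin found seven scaling regimes in this model and obtained their anomalous exponents to first order in $\varepsilon\sim\eta$. We derive the second order in all seven regimes, for any order of the moment, tensor rank, compressibility and space dimension $d>2$. The coefficients are convergent double integrals of explicit rational functions. In three dimensions they are evaluated in closed form for the rapid-change regime and the three frozen regimes. We also show that the linearized Navier–Stokes form of the vertex is preserved to all orders, and that at finite correlation time the exponents depend on $\varepsilon$ and $\eta$ separately.

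**Key words:** anomalous scaling, passive vector advection, pressure, renormalization group, two-loop approximation.

## I. Introduction

Passive advection is one of the few settings in which intermittency can be derived from a dynamical equation [2]. For a scalar in Kraichnan's velocity ensemble, the anomalous exponents were identified with zero modes [3] and then calculated to three loops by the renormalization group (RG) [4]. Finite correlation time was treated at two loops in Refs. [5,6]. The leading order for frozen incompressible flows has recently been proved [7].

A vector field brings in stretching and pressure. Both are controlled by one parameter $A$: the value $A=1$ gives the pressureless magnetic model, and $A=-1$ the linearized Navier–Stokes (NS) equation. Reference [1] combined general $A$ with compressibility and finite correlation time and found the exponents at one loop.

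Later two-loop calculations of these exponents concern $A=1$. They cover the rapid-change ensemble without [8] and with [9] compressibility, incompressible flow with finite correlation time in $d=3$ [10], and the NS ensemble [11]. For general $A$, the pair correlator in the incompressible rapid-change ensemble is known exactly [12], and a two-loop Prandtl number is available for the NS ensemble [13]. To our knowledge, the higher moments with pressure are known only at one loop [1,12,14]. The same is true of all moments in the ensemble of Ref. [1] when nonzero correlation time is combined with pressure or compressibility.

Here we obtain the second order for the whole model. The method rests on the fact that the two loop momenta span a plane, in which every vertex, pressure included, reduces to a few scalar amplitudes. As in Ref. [1], all results refer to the formal RG expansion.

The plan is as follows. Section II defines the model. Section III gives the two-loop RG functions, and Sec. IV the fixed points. Section V contains the main result, Eq. (5.8). Closed forms and checks are given in Sec. VI, and the inertial-range behavior is discussed in Sec. VII.

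## II. The model and its diagrammatic elements

The field obeys

$$\partial_t\theta_i+\partial_j(v_j\theta_i-A_0v_i\theta_j)+\partial_i{\cal P}=\kappa_0\partial^2\theta_i+f_i,\qquad \partial_i\theta_i=0, \tag{2.1}$$

with a large-scale force $f_i$. The Gaussian velocity has the covariance

$$\tfrac12 g_0\kappa_0^2\,k^{2-d-2\varepsilon}\,e^{-u_0\kappa_0k^{2-\eta}|t-t'|}\,\big(P_k+\alpha\hat k\hat k^T\big),\qquad k>m. \tag{2.2}$$

Here $\hat k={\bf k}/k$, $P_k=1-\hat k\hat k^T$, $\alpha\ge0$, and $1/m$ is the integral scale. We write

$$B=1-A,\quad D=d-2,\quad U=1+u,\quad \zeta=2\varepsilon-\eta,\quad {\cal N}=(d-1)d(d+2).$$

Three results of Ref. [1] will be used.

(i) The model is multiplicatively renormalizable. Only the diffusivity and the two vertices need counterterms.

(ii) Let $F[n,l]$ be the traceless rank-$l$ tensor built of $n$ fields $\theta$. Its anomalous dimension $\gamma[n,l]$ can be calculated without forcing, where it renormalizes multiplicatively. Its critical dimension is

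$$\Delta[n,l]=n(-1+\gamma_\kappa^*/2)+\gamma^*[n,l]. \tag{2.3}$$

(iii) The nontrivial fixed points are $R^A$ (rapid change, $u=\infty$), $Q^{\pm,\alpha}$ (frozen, $u=0$) and $F^{\pm,\alpha}$ (finite $u$). The superscripts of $Q$ and $F$ refer to the one-loop values $A_*=\pm1,\alpha$. We work strictly inside the admissibility regions found in [1].

A velocity mode with polarization $e$ that produces a field with momentum ${\bf r}$ acts as the matrix $-iV_r(e)$, where

$$V_r(e)=P_r\big[({\bf r}\cdot e)-Ae\,{\bf r}^T\big]. \tag{2.4}$$

Thus $a_e\equiv V_k(e)/k$ equals $P_k$ for $e=\hat k$ and $-Ae\hat k^T$ for transverse $e$. Polarization sums carry the weight $\alpha$ for the longitudinal mode.

A two-loop diagram contains two modes, $({\bf k},e)$ and $({\bf q},f)$. Put ${\bf s}={\bf k}+{\bf q}$, and let $z$ and $y$ be the cosine and sine of the angle from ${\bf k}$ to ${\bf q}$. Let $t_k,t_q,{\bf S}$ be $\hat k,\hat q,{\bf s}$ rotated by $\pi/2$ in their plane. Let $\Pi$ project on the $D$ remaining directions, and let $o$ be a unit vector along one of them. Define

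$$K=k+qz,\qquad K'=q+kz,\qquad \nu=kq/s^2,$$

$$\mu=1-BqK'/s^2,\qquad \mu'=1-BkK/s^2,\qquad \rho=z+By^2\nu. \tag{2.5}$$

The products of ${\bf S}$ with $\hat k,t_k,\hat q,t_q$ are $-qy,\ K,\ ky,\ K'$. Also $t_k\cdot\hat q=-t_q\cdot\hat k=y$.

Multiplying the matrices (2.4) gives the second-order amplitudes $W=V_s(f)a_e$ and $W'=V_s(e)a_f$. Both vanish if $e$ and $f$ are both normal to the plane.

**Table I.** Second-order amplitudes.

| $e$ | $f$ | weight | $W$ | $W'$ |
|---|---|---|---|---|
| $t_k$ | $t_q$ | $1$ | $Ay\mu{\bf S}\hat k^T$ | $-Ay\mu'{\bf S}\hat q^T$ |
| $t_k$ | $\hat q$ | $\alpha$ | $-A\rho{\bf S}\hat k^T$ | $y(\mu'{\bf S}t_q^T+q\Pi)$ |
| $t_k$ | $o$ | $D$ | $A^2qy\,o\hat k^T$ | $-Aqy\,o\hat q^T$ |
| $\hat k$ | $t_q$ | $\alpha$ | $-y(\mu{\bf S}t_k^T+k\Pi)$ | $-A\rho{\bf S}\hat q^T$ |
| $\hat k$ | $\hat q$ | $\alpha^2$ | $\rho{\bf S}t_k^T+K'\Pi$ | $\rho{\bf S}t_q^T+K\Pi$ |
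| $\hat k$ | $o$ | $\alpha D$ | $-Aqy\,ot_k^T$ | $-AK\,o\hat q^T$ |
| $o$ | $t_q$ | $D$ | $Aky\,o\hat k^T$ | $-A^2ky\,o\hat q^T$ |
| $o$ | $\hat q$ | $\alpha D$ | $-AK'\,o\hat k^T$ | $Aky\,ot_q^T$ |

The third-order amplitudes are $\Sigma=\sum_fV_k(f)V_s(f)$ and $X_e=\sum_fV_k(f)V_s(e)V_q(f)$. Introduce

$$\phi_T=k+Bqz,\quad \phi_L=K'-Bqy^2,\quad w=Ay\phi_T\hat q+\alpha\phi_Lt_q,\quad w^0=Ay\hat q+\alpha zt_q.$$

Then

$$X_{t_k}=kqy(\mu't_kw^T+\alpha qz\Pi),\quad X_{\hat k}=kq(\rho\,t_kw^T+\alpha zK\Pi),\quad X_o=Ak^2qy\,o\,w^{0T}. \tag{2.6}$$

Average over rotations about ${\bf k}$. On transverse vectors $\Sigma$ becomes $\sigma/(d-1)$, and $X_e$ becomes $k[x_L(\hat k\cdot e)P_k-x_TP_ke\hat k^T]/(d-1)$. Taking traces gives

$$\begin{aligned}
\sigma&=k\big[y^2(Dk+\mu\phi_T)+\alpha(DzK'+\rho\phi_L)\big],\\
x_L&=q(\rho w_t+\alpha DzK),\qquad x_T=-qy(\mu'w_n+DAkw^0_n).
\end{aligned}\tag{2.7}$$

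The subscripts $t$ and $n$ denote components along $t_k$ and $\hat k$.

## III. Renormalization. Two-loop RG functions

We normalize at zero external momenta, with $m$ as the reference scale. Add a uniform velocity $\bar v$ and let the mean field be $b\,e^{i{\bf p}\cdot{\bf x}}$. Up to terms that drop out of Eq. (2.1), the mean flux is, to first order in $\bar v$ and $p$,

$$z_1\bar v_jb_i-z_2\bar v_ib_j-i(\kappa-\kappa_0)p_jb_i. \tag{3.1}$$

This defines $\kappa,z_1,z_2$. The running couplings are

$$g=g_0m^{-2\varepsilon}(z_1\kappa_0/\kappa)^2,\qquad u=u_0m^{-\eta}\kappa_0/\kappa,\qquad A=z_2/z_1.$$

With $\gamma_\kappa=-m\partial_m\ln\kappa$ and $\gamma_1=-m\partial_m\ln z_1$, we have

$$\beta_g=2g(-\varepsilon+\gamma_\kappa-\gamma_1),\qquad \beta_u=u(-\eta+\gamma_\kappa),\qquad \beta_A=m\partial_mA. \tag{3.2}$$

We expand in $\xi=gS_d/[2(2\pi)^dd(d+2)U]$, where $S_d$ is the area of the unit sphere.

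The RG functions can be written directly as finite integrals, an idea developed in Ref. [15]. At $\varepsilon=\eta=0$ a two-loop term has the form

$$d^2(d+2)^2\xi^2\int_m\frac{dk}{k}\int_m\frac{dq}{q}\,\bar\Phi(k/q),$$

where the bar is the angular average. The operation $-m\partial_m$ fixes the smaller momentum at $m$ and leaves one radial integral.

Replacing bare by running parameters in the one-loop term adds an integral $\int_m dk/k$ with a constant integrand. Products of one-loop terms do the same. By renormalizability the sum converges, so these additions subtract exactly $\bar\Phi(0)+\bar\Phi(\infty)$. The remainder is $\xi^2[\![\Phi]\!]$, where

$$[\![\Phi]\!]=d^2(d+2)^2\left\{\int_0^1\frac{dr}{r}\big[\bar\Phi(r)-\bar\Phi(0)\big]+\int_1^\infty\frac{dr}{r}\big[\bar\Phi(r)-\bar\Phi(\infty)\big]\right\}. \tag{3.3}$$

The subtracted integral is regular at $\varepsilon=\eta=0$. Its dependence on these exponents therefore affects only the third order.

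Now write the part of $\langle v_j\theta_i\rangle$ that is linear in $\bar v$ as ${\cal T}_{ji;al}\bar v_ab_l$. By isotropy it equals $X\bar v_jb_i+Y\bar v_ib_j$ plus a multiple of $\delta_{ij}$. Hence

$$z_1=1+X-A_0Y,\qquad z_2-A_0z_1=(A_0^2-1)Y. \tag{3.4}$$

These relations hold to all orders. In particular, **$\beta_A$ vanishes identically at $A=-1$**, as it does at $A=1$. Reference [1] left open whether $A_*=-1$ receives corrections. It does not, because the flux is then a symmetric tensor.

Define the traces ${\cal T}_1={\cal T}_{ji;ji}$, ${\cal T}_2={\cal T}_{ji;ij}$ and ${\cal T}_3={\cal T}_{jj;ll}$. Then $X-AY={\cal X}/{\cal N}$ and $Y={\cal Y}/{\cal N}$, where

$$\begin{aligned}
{\cal X}({\cal T})&=(d+1+A){\cal T}_1-[1+A(d+1)]{\cal T}_2-B{\cal T}_3,\\
{\cal Y}({\cal T})&=(d+1){\cal T}_2-{\cal T}_1-{\cal T}_3.
\end{aligned}\tag{3.5}$$

The same projection ${\cal X}$ extracts $\kappa$ from the term linear in $p$.

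Set $\kappa=1$, $\omega_{00}=s^2+uk^2+uq^2$ and ${\bf j}=2{\bf p}+i\bar v$. To first order in $p$, the time integrals produce

$$G_k=(Uk^2+{\bf j}\cdot{\bf k})^{-1},\quad G_q=(Uq^2+{\bf j}\cdot{\bf q})^{-1},\quad G_s=(\omega_{00}+{\bf j}\cdot{\bf s})^{-1}.$$

The one-loop, rainbow and crossed contributions to $\langle v_j\theta\rangle$ are

$$-ie_jG_kV_k(e)b,\qquad ie_jG_k^2G_s\,\Sigma V_k(e)b,\qquad ie_jG_kG_sG_q\,X_eb. \tag{3.6}$$

Here the momentum of every vertex is shifted by ${\bf p}$ at fixed $e,f$. Each velocity line carries the measure $d(d+2)U\xi\,k\,dk$.

Expanding the $G$'s gives the vertex correction. Since they depend only on ${\bf j}$, they contribute exactly $2\gamma_1$ to $\gamma_\kappa$. The rest of $\gamma_\kappa$ comes from differentiating the vertices. In the rainbow diagram the inner loop is isotropic, so its gradient is along $\hat k$. We obtain

$$\begin{aligned}
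\gamma_1&=-\xi N_1/U+\xi^2E_1/{\cal N},\\
\gamma_\kappa-2\gamma_1&=\xi N-\xi^2E_2/{\cal N},\\
\beta_A&=(A^2-1)\big[\xi(A-\alpha)/U-\xi^2E_3/{\cal N}\big].
\end{aligned}\tag{3.7}$$

The one-loop coefficients reproduce the fixed points of Ref. [1]:

$$N=d^2-3+Ad+A^2+\alpha\big[d+3+Ad-(d+1)A^2\big],\qquad N_1=AB+\alpha(d+1+A).$$

The two-loop coefficients are

$$\begin{aligned}
E_1&=N_1Z+[\![{\cal X}({\cal T}^v)/\omega_{00}]\!],\\
E_2&=[\![\,q^2(N\sigma+N_1k\partial_k\sigma)/(k^2\omega_{00})+{\cal X}({\cal T}^p)/\omega_{00}\,]\!],\\
E_3&=(A-\alpha)Z+[\![{\cal Y}({\cal T}^v)/\omega_{00}]\!],\\
Z&=[\![\,\sigma q^2(2/U+kK/\omega_{00})/(k^2\omega_{00})\,]\!].
\end{aligned}\tag{3.8}$$

The tensors ${\cal T}^v$ and ${\cal T}^p$ come from the crossed diagram. The first is $\sum_ee_j(X_e)_{il}\Omega_a$, with $\Omega={\bf k}/(Uk^2)+{\bf q}/(Uq^2)+{\bf s}/\omega_{00}$. From Eq. (2.6),

$$\begin{aligned}
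{\cal T}^v_1&=kqy\,\Omega_t(\mu'w_t+\alpha Dqz)+\alpha k\Omega_nx_L,\\
{\cal T}^v_2&=kq\,\Omega_t(y\mu'w_t+\alpha\rho w_n),\\
{\cal T}^v_3&=kqy\,\Omega_t(\mu'w_t+DAkw^0_t)-k\Omega_nx_T.
\end{aligned}\tag{3.9}$$

The second is $\sum_ee_j\,\partial(X_e)_{il}/\partial p_a$. Each of the three factors of $X_e$ is varied according to

$$\delta V_r(f)=({\bf p}\cdot f)-(1-BP_r)f{\bf p}^T-B\big[({\bf r}\cdot f)P_r{\bf p}+({\bf p}\cdot P_rf){\bf r}\big]{\bf r}^T/r^2.$$

To write the result, put $J=kK/s^2$, $\varsigma=q^2y^2/s^2$, $\Xi=q(\alpha\rho w_t-y\mu'w_n)$, and

$$g_1=\mu'+2BJ\varsigma,\quad g_2=1-2BJ\varsigma,\quad g_3=By\nu(1-2\varsigma),\quad g_4=2By\nu(1-\varsigma),$$

$$H=-A\hat q\Big[t_q+\frac{Bq}{k}(2z^2-1)t_k\Big]^T+\alpha t_q\Big[\hat q+\frac{2Bq}{k}yz\,t_k\Big]^T-\frac Bq(y\phi_Tt_q+\alpha\phi_L\hat q)\,t_q^T.$$

The $g_i$ arise from the in-plane variation of the middle vertex, and $H$ from the outer ones. The normal directions give the terms proportional to $D$:

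$$\begin{aligned}
{\cal T}^p_1={}&kw_t(g_1+\alpha g_2)+\Xi+kq(y\mu'H_{tt}+\alpha\rho H_{tn})\\
&+D\big\{\alpha y^2s^2-kqzy^2+\alpha^2zKK'+\alpha(D+1+\alpha)kqz\\
&\qquad+kq[\rho w^0_t-Ay(\mu'+B)w^0_n]+Ak^2w^0_t\big\},\\
{\cal T}^p_2={}&k(w_tg_1+\alpha w_ng_4)+kq(y\mu'H_{tt}+\alpha\rho H_{nt})\\
&+D\big\{Bq^2y(y\mu'w^0_t+\alpha\rho w^0_n)+Bky\nu(qyw^0_t+\alpha Kw^0_n)\\
&\qquad-B(\alpha kz+Aq)(qy^2+\alpha zK)+\alpha(1-A^2)kqz+Ak^2w^0_t\\
&\qquad+ABy^2\nu[(1-\alpha)(qK+zs^2)-(BK'+Aq)(K-\alpha qz)]\big\},\\
{\cal T}^p_3={}&k(w_tg_1+w_ng_3)-\Xi+kqy\mu'(H_{tt}+H_{nn})\\
&+D\big\{Ak^2[(D+1)w^0_t-By^2]-\alpha q(Aqy^2+\alpha zK)\\
&\qquad+\alpha B\nu K\phi_L+kw_t-BJ(Kw_t-qyw_n)\big\}.
\end{aligned}\tag{3.10}$$

## IV. Fixed points to second order

We now solve $\beta_g=\beta_u=\beta_A=0$ with the functions (3.7).

At $R^A$ all the $E_i$ vanish and $A$ is arbitrary:

$$\xi_*=\zeta/N,\qquad \gamma^*_\kappa=\zeta. \tag{4.1}$$

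At the points $Q$ the condition is $\gamma_\kappa-\gamma_1=\varepsilon$, with $U=1$:

$$\xi_*=\frac{\varepsilon}{N-N_1}+\frac{(E_2-E_1)\,\varepsilon^2}{{\cal N}(N-N_1)^3},\qquad \gamma_\kappa^*=\varepsilon-\xi_*N_1+\frac{\xi_*^2E_1}{\cal N}. \tag{4.2}$$

At the points $F$ the conditions are $\gamma_\kappa^*=\eta$ and $\gamma_1^*=\eta-\varepsilon$:

$$\xi_*=\frac\zeta N+\frac{E_2\,\zeta^2}{{\cal N}N^3},\qquad U_*=\frac{N_1\,\zeta}{N(\varepsilon-\eta)}+O(\varepsilon). \tag{4.3}$$

The leading value of $U_*$ is enough, because $u$ enters $\xi_*$ and $\gamma[n,l]$ only through their two-loop coefficients.

In both families $A_*=\pm1$ exactly, or else

$$A_*=\alpha+U_*\xi_*E_3/{\cal N}+O(\varepsilon^2). \tag{4.4}$$

For $Q^\alpha$ and $F^\alpha$ this shift must be kept in all one-loop terms, including $N$ and $N_1$.

## V. Critical dimensions of composite operators

Put $\theta=b+\delta\theta$ with constant $b$. Then $\gamma[n,l]=m\partial_m\ln\big(\langle F(\theta)\rangle/F(b)\big)$. If $c_j$ is the $j$th cumulant of $c\cdot\delta\theta$, then

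$$\langle F(\theta)\rangle=\exp(c_2/2+c_3/6+\dots)F(b), \tag{5.1}$$

where $c=\partial/\partial b$ acts on $F$ only. The mean of $\delta\theta$ vanishes because Eq. (2.1) is a conservation law. Since $c_4=O(\xi^3)$, only $c_2$ and $c_3$ are needed.

**Tensor structure.** On $F[n,l]$, the expressions $(b\cdot c)^2$ and $b^2c^2$ act as $n(n-1)$ and $n(n+d-2)-\lambda$, where $\lambda=l(l+d-2)$. A further factor $b\cdot c$ gives $n-2$. Define

$$Q_1=(d-1)n(n+d)-(d+1)\lambda,\qquad Q_3=(d-1)n(n-2)+\lambda,$$

$$Q_4=(d-1)n(n-4)+3\lambda,\qquad Q_2=Q_1+dQ_3.$$

Each rotational average contains two invariants, so it is fixed by two contractions. Solving the resulting $2\times2$ systems gives

$$\begin{aligned}
(c\cdot Wb)(c\cdot W'b)&\to\frac{Q_1\,{\rm tr}\,WW'^T+Q_3({\rm tr}\,W\,{\rm tr}\,W'+{\rm tr}\,WW')}{\cal N},\\
(c\cdot a_eb)(c\cdot a_fb)(c\cdot Wb)&\to\frac{(n-2)(Q_1M_1+Q_4M_2)}{(d+4){\cal N}}.
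\end{aligned}\tag{5.2}$$

Here $M_2$ is the sum of the six index pairings that join every $b$ to a $c$, and $M_1$ is the sum of the other nine.

Let $L_1,L_2$ be the two trace combinations in the first line for the pair $(W,W)$, and $L'_1,L_2'$ those for $(W,W')$. Summing over the rows of Table I gives

$$\begin{aligned}
L_1={}&(A^2+\alpha)\big\{y^2[s^2\mu^2+D(k^2+A^2q^2)]+\alpha(s^2\rho^2+DK'^2)\big\},\\
L_2={}&2(A^2q^2y^2+\alpha K^2)(y^2\mu^2+\alpha\rho^2)+\alpha Dky^2[2\mu K+(D+1)k]\\
&+\alpha^2DK'[2\rho K+(D+1)K'],\\
L_1'={}&-A^2y^2z[s^2\mu\mu'+DA(k^2+q^2)]+\alpha^2(zs^2\rho^2+DKK')\\
&+\alpha Ay^2[(1+A)s^2\rho+DA(kK'+qK)],\\
L_2'={}&2A^2kqy^4\mu\mu'+\alpha Ay^2\rho[2\mu'qK'+2\mu kK+D(k^2+q^2)]\\
&+\alpha^2[2\rho^2KK'+D\rho(K^2+K'^2)+D(D+1)KK'],
\end{aligned}\tag{5.3}$$

$$\begin{aligned}
M_1={}&A^3y^2[q\mu(1-4z^2)+D(Aq-2kz)]\\
&+\alpha A^2\big\{\rho[(D+3)K+4qzy^2]+DK'(D+3+2y^2)+D(D+5)qy^2\big\}\\
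&+\alpha Ay^2[\mu(3q+8kz+4qz^2)+D(kz+\mu K')]\\
&+\alpha^2\big\{\rho[(1+2D+4z^2)K+(D+4)zK']+DK'(3D+8+z^2)\big\},\\
M_2={}&2A^3qy^4\mu+2\alpha A^2\rho qzy^2+\alpha Ay^2z[2\mu(K+k)+Dk(1+\mu)]\\
&+\alpha^2\big\{\rho[(D^2+4D+2+2z^2)K+(D+2)zK']+DK'(D^2+5D+5+z^2)\big\}.
\end{aligned}\tag{5.4}$$

**Time integrals.** A normalized velocity mode $v_k$ is an Ornstein–Uhlenbeck process with rate $uk^2$. Define the responses $\psi_k$ and $\chi$ by

$$(\partial_t+k^2)\psi_k=v_k,\qquad (\partial_t+s^2)\chi=v_q\psi_k.$$

Stationarity gives $\langle v_k^*\psi_k\rangle=1/(Uk^2)$ and $\langle|\psi_k|^2\rangle=1/(Uk^4)$.

Let $\tau_{00},\tau_{10},\tau_{01},\tau_{11}$ be $U^2k^4q^2$ times the equal-time averages of $\chi$ with $v_k^*v_q^*$, $\psi_k^*v_q^*$, $v_k^*\psi_q^*$, $\psi_k^*\psi_q^*$, respectively. Setting their time derivatives to zero gives

$$\begin{gathered}
\tau_{00}=\frac{Uk^2q^2}{\omega_{00}},\qquad \tau_{10}=\frac{\tau_{00}+Uq^2}{s^2+k^2+uq^2},\\
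\tau_{01}=\frac{\tau_{00}+k^2}{s^2+uk^2+q^2},\qquad \tau_{11}=\frac{1+\tau_{10}+\tau_{01}}{s^2+k^2+q^2}.
\end{gathered}\tag{5.5}$$

The third-order responses are driven by $v_q^*\chi$ for $\Sigma$, and by $v_q^*\chi|_{k\leftrightarrow q}$ for $X_e$. The same argument gives their weights in $c_2$:

$$\tau_\sigma=\frac1{k^2}\Big(\frac{\tau_{00}}{Uk^2}+\tau_{10}\Big),\qquad \tau_x=\frac1{q^2}\Big(\frac{\tau_{00}}{Uk^2}+\tau_{01}\big|_{k\leftrightarrow q}\Big). \tag{5.6}$$

**Result.** Let $\theta^{(j)}$ be the term of order $v^j$ in $\delta\theta$. At two loops, $c_2$ consists of $\langle\theta^{(2)}\theta^{(2)}\rangle$ and $2\langle\theta^{(1)}\theta^{(3)}\rangle$. The first has a ladder and a crossed pairing. The second has the pairings $\Sigma$ and $X_e$; its third pairing vanishes because one line carries zero momentum.

The cumulant $c_3$ is $3\langle\theta^{(1)}\theta^{(1)}\theta^{(2)}\rangle$, with two equal pairings. This cancels the factor $1/6$ in Eq. (5.1). Keeping track of the factors $-i$, we define

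$$\begin{aligned}
r_1&=[\![\,L_1\tau_{10}/s^2+L_1'q\tau_{01}/(ks^2)-(A^2+\alpha)\sigma\tau_\sigma-(Ax_T+\alpha x_L)\tau_x\,]\!],\\
r_2&=[\![\,L_2\tau_{10}/s^2+L_2'q\tau_{01}/(ks^2)-d\alpha(\sigma\tau_\sigma+x_L\tau_x)\,]\!],\\
r_3&=[\![\,qM_1\tau_{11}]\!],\qquad r_4=[\![\,qM_2\tau_{11}]\!].
\end{aligned}\tag{5.7}$$

Then, in all seven regimes,

$$\boxed{\gamma^*[n,l]=-\frac{\xi_*}{2}\big(A_*^2Q_1+\alpha Q_2\big)-\frac{\xi_*^2}{\cal N}\left[\frac{r_1Q_1+r_2Q_3}{2}+\frac{(n-2)(r_3Q_1+r_4Q_4)}{d+4}\right]+O(\varepsilon^3)} \tag{5.8}$$

with $\xi_*,u_*,A_*$ from Sec. IV. Equation (2.3) gives $\Delta[n,l]$.

All the integrals converge. Each integrand is invariant under $(k/q,z)\to(-k/q,-z)$ and grows at most linearly at the two ends. Its angular average therefore approaches its limits as $(k/q)^{\pm2}$.

The only other singular point is ${\bf s}=0$. There $y,K,K'=O(s)$, while $y\mu$, $y\mu'$ and $\rho$ are bounded. The integrands are thus bounded for $u>0$. For $u=0$ they are $O(s^{-2})$, which is integrable for $d>2$.

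## VI. Closed expressions. Comparison with known results

**Frozen regimes.** At $u=0$,

$$\tau_{10}=\frac{q^2}{s^2},\quad \tau_{01}=\frac{k^2}{s^2},\quad \tau_{11}=\frac1{s^2},\quad \tau_\sigma=\frac{2q^2}{k^2s^2},\quad \tau_x=\frac2{s^2}.$$

The bracket (3.3) is symmetric under $k\leftrightarrow q$. We symmetrize and use

$$(k^2+q^2)/s^2=1-2z\nu,\qquad (k^2-q^2)^2/s^4=1-4z\nu-4y^2\nu^2.$$

Every integrand becomes a Laurent polynomial in $\nu$, of which only the positive powers contribute. The radial integrals $I_j=\int_0^\infty\nu^jdr/r$ obey $I_1=(\arccos z)/y$ and $I_{j+1}=-I_j'(z)/(2j)$. For $d=3$ this gives

$$\begin{gathered}
{[\![z\nu\,(1,y^2,y^4)]\!]}=(-225,-50,-24),\qquad [\![y^2\nu^2(1,y^2,y^4)]\!]=(225,100,72),\\
{[\![zy^4\nu^3(1,y^2)]\!]}=(-100,-24),\qquad [\![y^6\nu^4(1,y^2)]\!]=(100,32).
\end{gathered}\tag{6.1}$$

**Table II.** Individual contributions for $d=3$, $u=0$: coefficients of the powers of $\alpha$.

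| quantity | $\alpha^0$ | $\alpha^1$ | $\alpha^2$ |
|---|---|---|---|
| $[\![L_1q^2/s^4]\!]/(A^2+\alpha)$ | $300+100A^2$ | $25+150A^2$ | $0$ |
| $[\![L_1'kq/s^4]\!]$ | $-25A^2(1-16A+A^2)$ | $50A(1+2A-2A^2)$ | $-25(1+2A+4A^2)$ |
| $[\![L_2q^2/s^4]\!]$ | $60A^2-52A^4$ | $690+4A^2+240A^4$ | $98+60A^2$ |
| $[\![L_2'kq/s^4]\!]$ | $200A^3$ | $-400A^2$ | $-250A$ |
| $[\![x_T/s^2]\!]$ | $14A+71A^2+15A^3$ | $-14-96A+60A^2$ | $0$ |
| $[\![x_L/s^2]\!]$ | $36A-46A^2-40A^3$ | $-61-29A+40A^2$ | $0$ |
| $Z_0\equiv[\![\sigma q^2/(k^2s^2)]\!]$ | $100+23B-27B^2$ | $100-23B-4B^2$ | $0$ |
| $Z$ | $350+17B-55B^2$ | $250-17B-38B^2$ | $0$ |
| $[\![{\cal T}^v_1/s^2]\!]$ | $124-202B+100B^2-22B^3$ | $-298+227B-169B^2+22B^3$ | $-201+22B^2$ |
| $[\![{\cal T}^v_2/s^2]\!]$ | $124-202B+100B^2-22B^3$ | $102-374B+372B^2-118B^3$ | $49-174B+132B^2$ |
| $[\![{\cal T}^v_3/s^2]\!]$ | $150-224B+59B^2+15B^3$ | $125-26B-110B^2$ | $0$ |
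| $[\![{\cal T}^p_1/s^2]\!]$ | $250-204B-35B^2+37B^3$ | $-650+229B-150B^2+60B^3$ | $-500+50B+104B^2-72B^3$ |
| $[\![{\cal T}^p_2/s^2]\!]$ | $150-154B-60B^2+62B^3$ | $250-869B+768B^2-185B^3$ | $50-177B+159B^2+28B^3$ |
| $[\![{\cal T}^p_3/s^2]\!]$ | $150-201B-59B^2+60B^3$ | $250-225B+26B^2-40B^3$ | $50+51B-40B^2$ |

The term with $k\partial_k\sigma$ is integrated by parts. Its boundary value at $k\to0$ is the one-loop self-energy, so

$$[\![q^2\partial_k\sigma/(ks^2)]\!]=2Z-2Z_0-30(N-2N_1).$$

Substitution in Eqs. (3.8) and (5.7) yields, for $d=3$ and $u=0$,

$$\begin{aligned}
E_1={}&13AB(35+7A+2A^2)+\alpha(405+672A-194A^2-677A^3-456A^4)\\
&+\alpha^2(57+274A+213A^2-544A^3),\\
E_2-E_1={}&820+702A+240A^2-558A^3+296A^4\\
&-\alpha(402-166A+184A^2+1078A^3+252A^4)\\
&-\alpha^2(196-242A-102A^2+348A^3-200A^4),\\
E_3={}&13A(35+7A+2A^2)-\alpha(155+253A-433A^2-456A^3)\\
&+\alpha^2(12-409A+544A^2),
\end{aligned}\tag{6.2}$$

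$$\begin{aligned}
r_1={}&A^2(55+196A+99A^2)+\alpha(108-56A+417A^2-202A^3+158A^4)\\
&-\alpha^2(24+54A+22A^2),\\
r_2={}&A^2(60+200A-52A^2)+\alpha(114-402A+42A^2+240A^3+240A^4)\\
&+\alpha^2(26-262A-156A^2),\\
r_3={}&A^3(115-19A)+\alpha A(85+63A-140A^2)-\alpha^2(94+160A),\\
r_4={}&A^3(120-72A)-\alpha A(145+131A-80A^2)+\alpha^2(78-480A).
\end{aligned}\tag{6.3}$$

In particular, $Q^\alpha$ moves to $A_*=\alpha+\frac53\alpha(6-3\alpha+\alpha^2+20\alpha^3)\xi_*$. It exchanges stability with $Q^+$ at $\alpha=1-4\varepsilon+O(\varepsilon^2)$.

**Rapid-change regime.** At $u=\infty$ we have $\tau_{10}=1$, $\tau_\sigma=1/k^2$, $\tau_{01}=\tau_x=0$ and $\tau_{11}=1/[s^2(1-z\nu)]$. The integrals $r_1,r_2$ again follow from Eq. (6.1).

The symmetrized $qM_i/s^2$ are quadratics $\pi_0+\pi_1\nu+\pi_2\nu^2$. With $\tilde\nu=\nu/(1-z\nu)$, partial fractions give

$$[\![qM_i\tau_{11}]\!]=[\![\,\{(z^2\pi_0+z\pi_1+\pi_2)\tilde\nu-\pi_2\nu\}/z\,]\!].$$

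The radial integral of $\tilde\nu$ is $I_1(z/2)$. For $d=3$,

$$[\![z\tilde\nu\,(1,z^2,z^4)]\!]=(5C_1-450,\ 15C_1-1250,\ 49C_1-4018),\qquad C_1=15\sqrt3\,\pi,$$

$$C_2\equiv[\![(\tilde\nu-\nu)/z]\!]=225\int_{\pi/6}^{\pi/2}\frac{\varphi\,d\varphi}{\sin\varphi}=150\,G+\frac{75\pi}{2}\ln(2+\sqrt3),$$

where $G$ is Catalan's constant. Therefore

$$\begin{aligned}
r_1={}&(A^2+\alpha)\big[24+52A+24A^2-\alpha(26+148A-124A^2)\big],\\
r_2={}&16A^2(5+5A-7A^2)-\alpha(108-76A-96A^2+80A^3-120A^4)\\
&-\alpha^2(40+364A-152A^2),\\
r_3={}&A^3[3136-38C_1+B(C_2+30C_1-2721)]\\
&+\alpha A[864-12C_1+B(4C_2-15C_1+396)]\\
&+\alpha A^2[88C_1-7336+B(4C_2-48C_1+2940)]\\
&+\alpha^2[27C_1-2664+3B(C_2+C_1-305)],\\
r_4={}&A^3[1968-24C_1+2B(C_2+5C_1-649)]\\
&+\alpha A[2032-26C_1+B(5C_1-400)+48B^2]\\
&+\alpha A^2[34C_1-2768+B(1968-24C_1)]\\
&+\alpha^2[21C_1-2232+B(7C_2-C_1-1495)].
\end{aligned}\tag{6.4}$$

The constant $C_2$ always comes with a factor $B$. It is produced by the pressure and is absent from the magnetic model.

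**Finite correlation time, large $d$.** As $d\to\infty$ at fixed $u$ and $\alpha$, the angular average concentrates at $z=0$. Put $t=q^2/(k^2+q^2)$. At $z=0$, Eq. (5.5) shows that the symmetric parts of $q^2\tau_{11}$ and $t(\tau_{10}+\tau_{01})$ both equal $1/2$, so their brackets vanish.

The contributions of $r_3,r_4,E_2$ then disappear in the limit. The remaining ones are

$$r_1\simeq d^5(A^2-A^4+\alpha)h(u),\qquad r_2\simeq d^6\alpha h(u),$$

where

$$h(u)=\int_0^\infty\frac{dr}{r}\,t\tau_{01}=\frac12\int_0^1\frac{(1+t)\,dt}{1+u+(1-u)t}=\frac1{2(1-u)}-\frac{u}{(1-u)^2}\ln\frac2{1+u}.$$

For $F^\pm$ this gives

$$\gamma^*[n,l]\to-\frac\zeta2\Big\{n-l+\alpha n(n-1)\big[1+\zeta h(u_*)\big]\Big\}+O(\varepsilon^3). \tag{6.5}$$

The function $h$ decreases strictly from $1/2$ to $0$, and $u_*$ depends on $\eta/\varepsilon$ through Eq. (4.3). The one-loop dependence on $\zeta$ alone is thus accidental, as Ref. [1] suspected.

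**Checks.** The calculation was done analytically by hand and passes the following tests.

1. For $A=1$, $\alpha=0$, Eqs. (5.8) and (6.4) reproduce every term of the corrected two-loop result of Antonov and Gulitskiy [8], for all $n$ and $l$.

2. For $u=\infty$, $\alpha=0$ and any $d$, the coefficient of $\zeta^2$ in $\gamma^*[2,0]$ is
$$-\frac{A^2(d-1)}{2dN^2}\big[d^3(A+1)^2+(d^2-2d-4)(3A^2+2A+3)\big].$$
This matches the expansion of the exact solution in [12], except that Eq. (10) of the preprint reads $d^2-2d+4$. Only our sign gives the known value $-1/3$ at $d=3$, $A=1$ [8,16].

3. For $u=0$, $A=1$, $\alpha=0$, setting $d=2$ before integration gives the second-order coefficient $-\frac{15}{64}Q_3+\frac{n-2}{64}(2Q_1-Q_4)$. Here $\theta$ is a rotated scalar gradient. The value agrees with the frozen scalar result, Eqs. (4.1) and (4.5) of Ref. [5]. This tests the two-loop self-energy as well as the operator diagrams.

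4. At $A=1$ the $\alpha^2$ term of $E_2-E_1$ vanishes. This is the Einstein relation $\gamma_\kappa=\gamma_1$ familiar from diffusion in a frozen potential flow [17].

5. At $\alpha=1$ the polarization sums can be done covariantly, without the planar decomposition. This second calculation confirms the last six rows of Table II at that value of $\alpha$, for all $A$.

## VII. Inertial-range scaling. Anisotropic sectors

The operator product expansion of Ref. [1] does not depend on the loop order. For $1/\Lambda\ll r\ll1/m$, where $1/\Lambda$ is the diffusive scale, it gives

$$\langle F[n,l]({\bf x})\,F[n',l']({\bf x}+{\bf r})\rangle\propto(\Lambda r)^{-\Delta[n,l]-\Delta[n',l']}(mr)^{\Delta[n+n',j]}, \tag{7.1}$$

with $j=0$ or $1$ according to the parity of $n+n'$. Higher ranks give the anisotropic corrections. All exponents in Eq. (7.1) are now known to second order.

Consider incompressible flow in $d=3$. For $R^A$ at $A=-1$, for $Q^-$, and for $Q^+$, respectively,

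$$\gamma^*=-\frac{\zeta Q_1}{8}+\zeta^2\Big[\frac{Q_1}{240}+\frac{7Q_3}{60}+(n-2)(0.02225\,Q_1+0.06420\,Q_4)\Big], \tag{7.2}$$

$$\gamma^*=-\frac{\varepsilon Q_1}{12}+\varepsilon^2\Big[-\frac{2Q_1}{27}+\frac{4Q_3}{45}+\frac{(n-2)(67Q_1+96Q_4)}{3780}\Big], \tag{7.3}$$

$$\gamma^*=-\frac{\varepsilon Q_1}{20}-\varepsilon^2\Big[\frac{Q_1}{12}+\frac{13Q_3}{375}+\frac{(n-2)(4Q_1+2Q_4)}{875}\Big]. \tag{7.4}$$

The magnetic case (7.4) is the frozen limit of the model of Ref. [10] and is shown only for contrast.

The dimensions remain linear in $\lambda=l(l+1)$. In the same order, the slopes $\partial\Delta/\partial\lambda$ are

$$\frac\zeta2+\zeta^2\big[0.1+0.1036(n-2)\big],\qquad \frac\varepsilon3+\varepsilon^2\Big[\frac{52}{135}+\frac{n-2}{189}\Big],\qquad \frac\varepsilon5+\varepsilon^2\Big[\frac{112}{375}+\frac{2(n-2)}{175}\Big].$$

All three corrections are positive for $n\ge2$. In these regimes the second order widens the gaps between the anisotropic sectors.

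## VIII. Conclusion

We have extended the anomalous exponents of Ref. [1] to second order in all seven regimes. The main consequences are the following.

**Effects of pressure.** For incompressible flow, the one-loop $\gamma^*[n,l]$ is proportional to $Q_1$ for every $A$, so pressure changes only an overall factor. At two loops it changes the dependence on $n$. In $d=3$, the coefficient of $n^3$ is $-0.0041\zeta^2$ for the rapid-change magnetic model and $+0.173\zeta^2$ for the linearized NS equation. In frozen flow the values are $-0.0137\varepsilon^2$ and $+0.0862\varepsilon^2$. The correction thus strengthens high-order intermittency in the magnetic model and weakens it in the linearized NS equation.

**Universality classes.** The value $A_*=-1$ is exact, whereas $A_*=\alpha$ receives a correction. At finite correlation time the exponents depend on $\eta/\varepsilon$ as well as on $\zeta$. They remain independent of $g_0$, $u_0$ and the forcing.

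**Limits of the calculation.** At finite $d$, the regimes $F^{\pm,\alpha}$ are given by the integrals (3.8) and (5.7), which we have not reduced to closed form. The frozen integrals generally diverge at $d=2$. Operators with derivatives were not considered; they govern the sectors $l>n$ and the structure functions at $A=\alpha=0$. Finally, the second-order terms grow as $n^3$, so the truncated series is useful only when $n\varepsilon$ is small.
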